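\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\da}{\mathtt{DA}}
\newcommand{\E}{\mathbb{E}}

\title{Scarce Seats and the Strategy-Proof Improvement\\ of Deferred Acceptance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No strategy-proof mechanism Pareto-dominates Deferred Acceptance (DA), so DA's inefficiency is regarded as the price of good incentives. We show that in large random markets this conclusion depends on whether seats are scarce. When students outnumber seats, even by a polylogarithmic margin, we construct a deterministic, exactly strategy-proof mechanism that with high probability harms no student relative to DA and strictly improves almost every assigned one. With proportional excess demand, it moves almost all of them from a rank of the order of the market size to a rank that grows arbitrarily slowly. When there is a seat for everyone, by contrast, a strategy-proof mechanism that harms nobody with high probability helps only a vanishing fraction of students.
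\end{abstract}

\section{Introduction}

Strategy-proofness is one of the main reasons why school districts use the student-proposing Deferred Acceptance (DA) algorithm. Families can list schools in their true order without guessing what others will do.

DA is also inefficient, and on a large scale. Ortega, Ziegler, Arribillaga and Zhao (2024) prove that in large random markets almost all students can be made better off at once, at nobody's expense. The usual reply is that these gains are out of reach, because every mechanism that Pareto-dominates DA can be manipulated (Abdulkadiro\u{g}lu, Pathak and Roth, 2009; Kesten, 2010). That theorem, however, requires dominance at every preference profile, however unlikely. It leaves two questions open: \emph{can a strategy-proof mechanism dominate DA at almost every profile}, and \emph{how much of DA's welfare loss can it recover}?

We find that the answers depend on the number of seats. Suppose first that there are $n$ seats and at least $n+(\log n)^6$ students, all of whom prefer any school to none. We construct a deterministic mechanism that is strategy-proof at every profile and has the following properties (Theorem~\ref{thm:possible}). Except with probability $n^{-\alpha}$, where $\alpha$ is any constant we choose, it admits the same students as DA and harms none of them. It strictly improves all but $o(n)$ of those students. If excess demand is proportional to $n$, all but $o(n)$ of them obtain one of their top $\rho_n$ schools, for any prescribed $\rho_n\to\infty$. Under DA only $O(\rho_n)$ students do so well, and no matching achieves the same with $\rho_n$ bounded. In such markets, strategy-proofness does not explain DA's inefficiency.

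The difficulty is that a student can choose which of her attainable schools DA gives her. If we let students trade after DA, she may choose the school that buys the most. Our mechanism removes this incentive by passing a bag of schools around a ring of students. Each student may swap her DA school for one in the bag. By the time the bag has gone around the ring, its contents no longer depend on what she put in. Her options are therefore independent of her report, and yet the exchange balances exactly.

Now suppose that there is a seat for every student. Then the classical impossibility survives in a much stronger form. Any strategy-proof mechanism, even a random one, that harms nobody with high probability improves only a vanishing fraction of students. In a balanced market, helping a fraction $\beta$ requires harming at least $(\beta-o(1))\log n$ students in expectation (Theorem~\ref{thm:impossible}). So in the baseline market of Ortega et al.\ (2024), almost everyone is improvable, but almost nobody can be improved by a strategy-proof mechanism that protects the rest.

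We prove Theorem~\ref{thm:possible} for bounded logit preferences, which include uniform ones. The Appendix extends it to schools with several seats and to markets with quality tiers, where the good schools are scarce even if seats in total are not. It also shows that, when all schools are acceptable, a constant fraction of students can be helped by a strategy-proof mechanism that never harms anyone.

\section{Related Literature}

Four lines of work bear on our results.

\paragraph{Strategy-proof improvements over DA.}
Abdulkadiro\u{g}lu et al.\ (2009) prove that no strategy-proof mechanism dominates DA when students have outside options, and Kesten (2010) rules out efficient ones. Erdil (2014) and Alva and Manjunath (2019) extend the impossibility to random mechanisms and to general allocation problems. The closest paper to ours is Kesten and Kurino (2019). They show that the impossibility persists without outside options, because schools that would accept any deviating student play the same role. They also show that improvements exist on restricted domains, such as those induced by quality tiers. Theorem~\ref{thm:impossible} makes their first idea quantitative. Theorem~\ref{thm:possible} shows how large strategy-proof improvements can be, which to our knowledge has not been determined before.

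\paragraph{The size of DA's inefficiency.}
Ortega et al.\ (2024) count the students who can be improved. Ortega, Zhao and Ziegler (2026) show that Kesten's Efficiency-Adjusted DA reduces the expected average rank in balanced markets from order $\log n$ to at most $4\log\log n+O(1)$. The efficient mechanisms studied in both papers are manipulable. Che and Tercieux (2019) show that competition for good schools makes DA's loss first-order in utilitarian terms. Their remedy, DA with a circuit breaker, is asymptotically efficient and stable, but it is only approximately incentive compatible and is not designed to dominate DA.

\paragraph{Unbalanced random markets.}
Ashlagi, Kanoria and Leshno (2017) show that students do very badly in stable matchings when they outnumber seats. Ashlagi and Nikzad (2020) show that a single lottery then produces a better rank distribution than independent lotteries. Changing the lottery changes who is admitted, whereas we hold priorities fixed and protect each student's realized DA placement.

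\paragraph{Methods.}
We generate random lists one draw at a time, following Wilson (1972) and Knuth (1976). Lemma~\ref{lem:settled} is a group version of the description of DA menus in Gonczarowski, Heffetz and Thomas (2022). That one agent has little influence in a large market is a theme of Immorlica and Mahdian (2005) and Kojima and Pathak (2009). Our ring borrows from coupling from the past (Propp and Wilson, 1996) and path coupling (Bubley and Dyer, 1997). Making a quantity insensitive to each single report, in order to obtain exact truthfulness, is in the spirit of the consensus auctions of Goldberg and Hartline (2003).

\section{Model}

There are $N$ students and a set of $n$ schools with one seat each. We write $k=N-n$ for excess demand. Each school has a strict priority order over students, known to the mechanism. Each student $i$ reports a strict ranking $P_i$ of the schools and prefers every school to being unassigned. Her \emph{rank} for a school is its position in $P_i$.

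A \emph{matching} gives each student at most one school and each school at most one student. It is \emph{stable} if no student prefers a school that is empty or holds a student of lower priority. In DA, each unassigned student applies to the best school that has not rejected her, and each school holds its highest-priority applicant so far. The result, $\da(P)$, is the stable matching that all students weakly prefer to every other (Gale and Shapley, 1962). Relative to DA, a matching \emph{improves} a student if she strictly prefers her assignment to $\da_i(P)$, and \emph{harms} her if she strictly prefers $\da_i(P)$.

A mechanism maps reports and priorities to a matching, or to a lottery over matchings. It is \emph{strategy-proof} if, for all priorities and all reports of the others, a student's outcome from reporting truthfully weakly first-order stochastically dominates her outcome from any other report. A deterministic mechanism is strategy-proof exactly when each student receives her favorite school from a \emph{menu} that does not depend on her own report, and is unassigned if the menu is empty. DA is strategy-proof (Dubins and Freedman, 1981; Roth, 1982a).\footnote{A deterministic strategy-proof mechanism extends to reports that declare some schools unacceptable. Append those schools to the list, run the mechanism, and cancel unacceptable assignments. Each student gets her favorite acceptable school in the same menu as before. Thus the mechanism of Theorem~\ref{thm:possible} is strategy-proof on the full domain of Abdulkadiro\u{g}lu et al.\ (2009).}

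\subsection{Offers}

We also use the procedure in which schools move. A school whose seat is not being held offers it to the highest-priority student it has not yet approached. An \emph{ordinary} student holds her best offer and rejects the others. If all students are ordinary, the result is the school-optimal stable matching. We allow two other kinds of behavior: a \emph{hoarding} student holds every offer, and an \emph{absent} student rejects every offer.

The final set of offers does not depend on the order of moves or on delays in rejections, and it grows when students reject more. To see this, compare a run with a completed run in which students reject weakly more from any given set of offers. Consider the first offer of the former that is missing from the latter. The same school's previous offer was rejected on the basis of offers that occur in both runs. It is therefore rejected in the latter run too, and the school would have continued, a contradiction.

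\subsection{Students with Settled Menus}

Fix a set $B$ of students, and let everyone outside $B$ be ordinary. For $i\in B$, let $A_i^-$ be the set of schools that make her an offer when all of $B$ hoard. Let $A_i^+$ be the corresponding set when all of $B$ are absent. Then $A_i^-\subseteq A_i^+$, and neither set depends on the reports of $B$. The sets $A_i^-$ are pairwise disjoint, because a hoarded school makes no further offer.

\begin{definition}
A student $i\in B$ is \emph{settled} if $A_i^-=A_i^+$. We then write $A_i$ for this set and call its elements her \emph{options}.
\end{definition}

\begin{lemma}\label{lem:settled}
Whatever the members of $B$ report, any school that DA assigns to $i\in B$ lies in $A_i^+$. If $i$ is settled, DA gives her the option she ranks highest, and leaves her unassigned if she has none.
\end{lemma}

\begin{proof}
Suppose $\da_i(P)=s$, and let $i$ declare only $s$ acceptable. The matching $\da(P)$ remains stable. All stable matchings assign the same students (McVitie and Wilson, 1970), so $i$ receives $s$ in the school-optimal one. Hence $s$ makes her an offer, and it still does when all of $B$ are absent. Thus $s\in A_i^+$.

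When everyone is ordinary, $i$ receives an offer from each school in $A_i^-$. So the school-optimal stable matching, and therefore DA, gives her a school at least as good as each of these. The second claim follows.
\end{proof}

\section{Quantifying Strategy-Proof Improvements}

In a \emph{random problem}, all priorities and preferences are independent, and priorities are uniformly distributed. Student $i$ has fixed weights $\theta_{is}\in[1,C]$, where $C$ is a constant. She builds her ranking from the top by sampling schools without replacement, with probabilities proportional to these weights. This is the bounded rank-ordered logit model, and $C=1$ gives uniform preferences. Her ranking of any subset $Y$ of schools follows the same rule. Hence, for distinct $s,s'\in Y$,
\begin{equation}\label{eq:logit}
\Pr(s\text{ is first in }Y)\le\frac{C}{|Y|},\qquad
\frac{1}{C^2|Y|^2}\le\Pr(s\text{ is first and }s'\text{ second in }Y)\le\frac{C^2}{|Y|(|Y|-1)}.
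\end{equation}
Limits are taken as $n\to\infty$, and ``with high probability'' means with probability tending to one. Logarithms are natural, and $H_m$ is the $m$-th harmonic number.

\begin{theorem}\label{thm:possible}
Fix $\alpha>0$ and suppose that $k\ge(\log n)^6$. Let $\rho_n=\lceil n(\log n)^2/\min\{k,n\}\rceil$. If $k\ge cn$ for a constant $c>0$, we may instead let $\rho_n$ be any sequence of integers tending to infinity. There is a deterministic strategy-proof mechanism such that, in the random problem:
\begin{enumerate}
\item[(i)] for large $n$, with probability at least $1-n^{-\alpha}$, it assigns the same $n$ students as DA and harms nobody;
\item[(ii)] with high probability, all but $o(n)$ of these students are improved and receive one of their top $\rho_n$ schools.
\end{enumerate}
\end{theorem}

For comparison, take uniform preferences and $N/n\to\lambda\in(1,\infty)$. By Lemma~\ref{lem:most} below, DA gives one of their top $\rho$ schools to only $O(\rho)$ students in expectation. Moreover, for fixed $\rho$, a fraction tending to $e^{-\lambda\rho}$ of the schools is in nobody's top $\rho$. The condition $\rho_n\to\infty$ therefore cannot be dropped, for any mechanism.

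\subsection{Proof of Theorem \ref{thm:possible}}

We divide students into blocks and show that almost all of them are settled within their block. We then define an exchange within each block and verify that it is always feasible and strategy-proof. The main estimate shows that the bag used in this exchange forgets its initial contents. We finish by counting the gains. Throughout, put
\[
\ell=\frac Nn\log\Big(1+\frac{2n}{k}\Big),\qquad \kappa=\frac{kn}{N}.
\]
Note that $\ell=O(\log n)$, that $\ell=O(1)$ if $k\ge cn$, and that $\min\{k,n\}/2\le\kappa\le\min\{k,n\}$. Also $\ell\ge1$, since $\log(1+x)\ge x/(1+x)$.

\paragraph{Most Students Are Settled.}
The first estimate uses only the randomness of priorities.

\begin{lemma}\label{lem:most}
Partition the students into fixed blocks of size at most $b\le k/2$, and define $A_i^\pm$ relative to the block of $i$. For arbitrary preferences,
\[
\E\sum_i|A_i^+|\le n\ell,\qquad \E\,\#\{\text{unsettled students}\}\le\frac{2b}{k}\,n\ell .
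\]
\end{lemma}

\begin{proof}
Fix a block $B$ and call the other students outsiders. Generate priorities from an i.i.d.\ sequence of uniformly random students. A school that must make an offer reads the next draw, and discards it if it has already approached that student.

In phase one, the members of $B$ hoard. An outsider holds exactly one offer from the moment she is first drawn. So this phase ends with $X$ offers held by $B$ and $n-X$ distinct outsiders drawn, where $X=\sum_{i\in B}|A_i^-|$. In phase two, the members of $B$ release their offers and become absent. This phase ends when $n$ distinct outsiders have been drawn in total. The offers made to $i\in B$ in the two phases together form $A_i^+$.

When $j$ distinct outsiders have been drawn, the number of draws from $B$ before the next new outsider is geometric with mean $|B|/(N-|B|-j)$. Therefore
\[
\E X\le\E\sum_{i\in B}|A_i^+|\le\sum_{j=0}^{n-1}\frac{|B|}{N-b-j}\le|B|\log\Big(1+\frac{n}{k-b}\Big)\le|B|\,\frac{n\ell}{N}.
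\]
An unsettled student must be drawn in phase two. That phase needs $X$ new outsiders, and each is preceded by at most $b/(k-b)\le2b/k$ draws from $B$ in expectation. So $B$ has at most $(2b/k)\E X$ unsettled students in expectation. Summing over blocks proves both bounds.
\end{proof}

Taking $b=1$ justifies the comparison with DA made above. Under uniform preferences, each school in $A_i^+$ is in the top $\rho$ of $i$ with probability $\rho/n$. So at most $\rho\ell$ students, in expectation, receive such a school from DA.

\paragraph{The Relay Mechanism.}
The mechanism has a block size $b$ and a bag size $R\le n$, both chosen at the end of the proof so that $b\le k/2$ and $R\to\infty$. Set
\[
d=\lfloor R^{1/3}\rfloor,\qquad r=\lceil R^{2/5}\rceil,\qquad T=\lceil R^{9/10}\rceil,\qquad W=\Big\lceil\frac{20(\alpha+6)\log n}{\log R}\Big\rceil .
\]
Partition the students by index into $\lceil N/b\rceil$ blocks of size at most $b$. Carry out the following steps separately in each block.

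\begin{enumerate}
\item[Step 1:] \emph{Eligibility.} A student $j$ is eligible if she is settled and $1\le|A_j|\le d$. Let $e_j$ be her favorite option, which is her DA school by Lemma~\ref{lem:settled}. A \emph{bag} is a set of $R$ schools. Set aside the first $R$ eligible students, and form the starting bag $\Pi^0$ by taking the lowest-indexed option of each.

\item[Step 2:] \emph{Teams and arcs.} Group the other eligible students, in index order, into as many \emph{teams} of size $R-r+T$ as possible. The first $R-r$ members of a team are \emph{choosers} and the last $T$ are \emph{mixers}. If there are too few eligible students to form $3W$ teams, the block does not trade. Otherwise split the teams by a fixed rule into three \emph{arcs} of at least $W$ teams each, indexed by $a$ modulo $3$. Their members are the \emph{participants}.

\item[Step 3:] \emph{Passing a bag.} Given a bag $\Pi$ that contains no option of any member of arc $a$, pass it through that arc in order. When it reaches student $j$, any school in it that is an option of a chooser in her own team is \emph{hidden}. The other schools in the bag form her \emph{visible set} $V_j$. She picks her favorite school $x_j$ in $V_j\cup A_j$. If $x_j\in V_j$, she removes it from the bag and inserts $e_j$. Otherwise $x_j=e_j$, the bag is unchanged, and we say that she \emph{keeps} her school. Let $G_a(\Pi)$ be the bag that leaves the arc.

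\item[Step 4:] \emph{Closing the ring.} Use the other two arcs, in a trial run, to compute the entry bag of arc $a$:
\[
\Pi_a=G_{a-1}\big(G_{a-2}(\Pi^0)\big).
\]
Then pass $\Pi_a$ through arc $a$. This is the \emph{actual run}, and it determines the final $V_j$ and $x_j$ of each member of the arc. The ring \emph{closes} if $G_a(\Pi_a)=\Pi_{a+1}$ for all three $a$. A participant is \emph{confirmed} if, given the others' reports, the ring closes for every report she could make.\footnote{This can be checked in polynomial time. Her report matters only through $e_j$ and her picks in three runs, and moving these schools to the top of her list in the same order changes none of them. So it suffices to try all choices of her top four schools.}

\item[Step 5:] \emph{Assignment.} Each confirmed participant $j$ receives $x_j$. Unconfirmed participants are unassigned. All other students receive their DA assignment.
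\end{enumerate}

These compositions are well defined, because option sets in a block are disjoint and an arc inserts only options of its own members. The two roles serve different purposes. Choosers see many schools and so obtain good ones. By hiding the schools they insert, they also shrink the visible set, which lets the few mixers erase the bag's history.

\begin{lemma}\label{lem:sp}
The relay mechanism always produces a matching and is strategy-proof. If all participants are confirmed, it assigns the same students as DA and harms nobody.
\end{lemma}

\begin{proof}
Regard sets of schools as indicator vectors. In the actual run of arc $a$,
\[
G_a(\Pi_a)+\sum_{j\in\text{arc }a}\{x_j\}=\Pi_a+\sum_{j\in\text{arc }a}\{e_j\}.
\]
If the ring closes, summing over $a$ cancels the bags. The picks $x_j$ are then a permutation of the participants' DA schools. If it does not close, no participant in the block is confirmed. In both cases participants receive distinct schools that DA gave to participants in their block, so the outcome is a matching.

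The option sets, teams and arcs of a block do not depend on any report from that block. A non-participant thus cannot become a participant, and she faces DA. For a participant $j$ in arc $a$, the set $V_j$ depends only on $\Pi_a$ and on the picks made before hers in that arc. Neither depends on $P_j$. By definition, neither does her confirmation. So she receives her favorite school from a menu, either $V_j\cup A_j$ or the empty set, that she cannot affect. The last claim holds because $e_j\in A_j$.
\end{proof}

\paragraph{The Bag Forgets Its Past.}
In the next two lemmas we condition on all priorities and on all reports outside a given block. This fixes the block's option sets, teams and arcs, and leaves its members' rankings independent with their original distributions.

\begin{lemma}\label{lem:merge}
Let $\Pi$ and $\Pi'$ be fixed bags that contain no option of a member of arc $a$. For large $n$,
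\[
\Pr\big(G_a(\Pi)\ne G_a(\Pi')\big)\le n^{-\alpha-5}.
\]
\end{lemma}

\begin{proof}
Suppose first that the bags differ in one school each: $\Pi\setminus\Pi'=\{y\}$ and $\Pi'\setminus\Pi=\{y'\}$. Pass both through the arc with the same reports, and call the two schools in which they currently differ \emph{discrepant}. At the turn of student $j$, let $U$ be the set of visible schools common to both bags, and let $z$ be her favorite in $U\cup A_j$. She \emph{wants} a discrepant school if it is visible and she prefers it to $z$.
\begin{itemize}
\item If she wants neither, she picks $z$ in both runs and the discrepant pair is unchanged.
\item If she wants both, she swaps each for $e_j$ and the bags become equal.
\item If she wants only $y$, the pair becomes $(z,y')$ when $z\in U$, and $(e_j,y')$ when $z=e_j$. The case of $y'$ is symmetric.
\end{itemize}
So the bags never differ in more than one school each, and once equal they stay equal.

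Now consider one team, conditional on the history before it. At its start every school in both bags is visible. The bags become equal during this team unless one of three events occurs.

\emph{(a) A discrepant school becomes hidden.} This requires a chooser $j$ to want exactly one discrepant school, say $y$, with $z=e_j$. She then ranks $y$ first and one of her options second in $U\cup\{y\}\cup A_j$. For the $p$-th chooser, $|U|\ge R-p$. By \eqref{eq:logit}, the probability of (a) is at most
\[
\sum_{p=1}^{R-r}\frac{2dC^2}{(R-p+2)(R-p+1)}\le\frac{2dC^2}{r}.
\]

\emph{(b) More than $r$ choosers keep their school in the first run.} The $p$-th chooser sees at least $R-p+1$ schools, so she keeps hers with probability at most $dC/(R-p+2)$. Hence
\begin{equation}\label{eq:keep}
\E\,\#\{\text{choosers in the team who keep their school}\}\le dC\log R .
\end{equation}
By Markov's inequality, (b) has probability at most $dC\log R/r$.

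\emph{(c) Neither (a) nor (b) occurs, and no mixer wants both discrepant schools.} Without (b), at most $2r$ schools are visible in the first run once the choosers have moved. Mixers insert visible schools, so this number stays constant. Without (a), both discrepant schools are visible. A mixer wants both if she ranks them first and second in $U\cup\{y,y'\}\cup A_j$, a set of at most $4r$ schools. By \eqref{eq:logit}, this has conditional probability at least $1/(8C^2r^2)$. So (c) has probability at most $\exp(-T/(8C^2r^2))$.

The three bounds sum to $O(R^{-1/15}\log R)$, which is at most $R^{-1/20}$ for large $R$. The arc has at least $W$ teams, so the bags still differ at its end with probability at most $R^{-W/20}\le n^{-\alpha-6}$.

Finally, any two bags are joined by at most $R\le n$ single replacements within $\Pi\cup\Pi'$. A union bound over these replacements completes the proof.
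\end{proof}

\begin{lemma}\label{lem:confirm}
For large $n$, each participant is unconfirmed with probability at most $3n^{-\alpha-2}$.
\end{lemma}

\begin{proof}
Fix a participant $j$ and an arc $a$. The equation $G_a(\Pi_a)=\Pi_{a+1}$ reads
\begin{equation}\label{eq:close}
G_a\big(G_{a-1}(G_{a-2}(\Pi^0))\big)=G_a\big(G_{a-1}(\Pi^0)\big).
\end{equation}
We bound the probability that it fails for some report of $j$.

Suppose $j$ is in arc $a$. Condition on the reports of arc $a-2$, and apply Lemma~\ref{lem:merge} to arc $a-1$ with the bags $G_{a-2}(\Pi^0)$ and $\Pi^0$. Except with probability $n^{-\alpha-5}$, the two arguments of $G_a$ in \eqref{eq:close} are equal. Then \eqref{eq:close} holds whatever $j$ reports.

Suppose $j$ is not in arc $a$. Condition on all reports except those of $j$ and of arc $a$. The two arguments of $G_a$ depend on $P_j$ only through $e_j$ and at most one pick in each computation. As $P_j$ varies, they form at most $n^3$ pairs. By Lemma~\ref{lem:merge}, $G_a$ takes equal values on each of these pairs, except with probability $n^{-\alpha-2}$.

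Summing over the three arcs gives the claim.
\end{proof}

\paragraph{Counting the Gains.}
It remains to choose $b$ and $R$.

\begin{proof}[Proof of Theorem \ref{thm:possible}]
Let $\rho^*=n\ell\log n/(\kappa\log\kappa)$. For either choice of $\rho_n$ in the theorem, $\rho^*/\rho_n\to0$. Put
\[
\delta=\max\big\{(\rho^*/\rho_n)^{1/4},\,(\log n)^{-1/4}\big\},\qquad
b=\Big\lfloor\frac{\delta k}{\ell}\Big\rfloor,\qquad
R=\Big\lfloor\frac{\delta^2n}{\rho^*}\Big\rfloor .
\]
Then $\delta\to0$, $b\to\infty$ and $R=\Omega(\kappa/(\log n)^{5/2})$. Since $\kappa\ge(\log n)^6/2$ for large $n$, we have $\sqrt\kappa\le R\le n$ and $d=\Omega((\log n)^{7/6})$. It follows that
\begin{equation}\label{eq:params}
\frac{\ell}{d}\to0,\qquad WR=O\Big(\frac{\delta^2\kappa}{\ell}\Big),\qquad \frac{n}{R\rho_n}=O(\delta^2).
\end{equation}

Participants are assigned under DA, so there are at most $n$ of them. By Lemma~\ref{lem:confirm}, all are confirmed except with probability $3n^{-\alpha-1}\le n^{-\alpha}$. Lemma~\ref{lem:sp} now gives strategy-proofness and part (i).

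For part (ii), a student assigned by DA can fail to be a chooser in four ways.
\begin{itemize}
\item She is unsettled. By Lemma~\ref{lem:most}, the expected number of such students is at most $2\delta n$.
\item She is settled but has more than $d$ options. By the same lemma, the expected number is at most $n\ell/d$.
\item She is eligible but does not participate. Each block has $O(WR)$ such students, so by \eqref{eq:params} the total is $O(NWR/b)=O(\delta n)$.
\item She is a mixer. There are at most $n/R$ teams, and hence at most $nT/R$ mixers.
\end{itemize}
Each of these bounds is $o(n)$.

A confirmed chooser is improved unless she keeps her school. The bound \eqref{eq:keep} applies to the actual run, so the expected number of choosers who keep theirs is at most $(n/R)\,dC\log R=o(n)$.

Finally, the $p$-th chooser of a team sees at least $m=R-p+1$ schools, and this set is independent of her ranking. By \eqref{eq:logit}, the expected number of schools she prefers to all of them is at most $Cn/m$. So her pick has rank greater than $\rho_n$ with probability at most $\min\{1,Cn/(m\rho_n)\}\le\sqrt{Cn/(m\rho_n)}$. The expected number of such choosers is at most
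\[
\frac nR\sum_{m=1}^R\sqrt{\frac{Cn}{m\rho_n}}\le2n\sqrt{\frac{Cn}{R\rho_n}}=O(\delta n).
\]
Markov's inequality, together with the event that all participants are confirmed, gives part (ii).
\end{proof}

\subsection{Impossibility When There Are Enough Seats}

Now let $N\le n$ and let preferences be uniform. Consider any sequence of strategy-proof mechanisms, possibly random. Let $\beta_n$ be the expected fraction of students improved, $h_n$ the expected number harmed, and $\pi_n$ the probability that someone is harmed.

\begin{theorem}\label{thm:impossible}
If $N\le n$ and $\pi_n\to0$, then $\beta_n\to0$. If $N=n$, then $h_n\ge(\beta_n-o(1))\log n$.
\end{theorem}

A student who is the only applicant to her DA school cannot move without someone being harmed (Tang and Yu, 2014). Such students may be very few. But strategy-proofness forces the mechanism to treat them like everyone else, and that is enough.

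Write $v=n-N+1$ and $L=H_n-H_{n-N}$. When DA is run without student $i$, exactly $v$ schools receive no application; call this set $F_i$. Let $O_i\supseteq F_i$ be the set of schools at which $i$ outranks every applicant in that run. Let $Y$ be the number of schools with exactly one applicant in the full run of DA. Finally, let $g_i$ be the probability that $i$ is improved, given the priorities and the others' reports.

\begin{lemma}\label{lem:harm}
$\displaystyle\sum_i\E\Big[\frac{v\,g_i}{|O_i|}\Big]\le\E\min\big\{Y,\ \#\{\text{harmed students}\}\big\}$.
\end{lemma}

\begin{proof}
Fix the priorities and the others' reports, and let $D_i$ be the DA menu of $i$. We may run DA without her first and then let her enter. This shows that $F_i\subseteq D_i\subseteq O_i$. The chain of rejections that she starts ends at the first application to $F_i$. So if $\da_i(P)\in F_i$, she is the only applicant to that school.

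Let $Q$ be the set of schools she ranks above all of $D_i$. She is improved exactly when she receives a school in $Q$. Any two reports that place $Q$ on top give her the same probability of this, by strategy-proofness applied in both directions. Given $Q$, her DA school is uniform on $D_i$. Hence the probability that she is improved and $\da_i(P)\in F_i$ equals $vg_i/|D_i|\ge vg_i/|O_i|$.

Let $Z\le Y$ count the improved students who are the only applicant to their DA school. We have shown that $\E Z$ is at least the left-hand side. An unharmed student occupies a school to which she applied in DA. Exactly $N$ schools received applications, and $Z$ of them have lost their only applicant. So at most $N-Z$ students are unharmed.
\end{proof}

To estimate both sides, generate preferences from an i.i.d.\ sequence of uniformly random schools. A student who must apply reads the next draw, and discards it if she has already applied there. DA stops when the number of distinct schools drawn equals the number of students. For $N=n$, the first identity below appears in Ortega, Ziegler, Arribillaga and Zhao (2026).

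\begin{lemma}\label{lem:moments}
We have $\E Y=vL$ and $\E Y^2\le3(vL)^2$. If $L\to\infty$, then for each fixed $\eta>0$, with high probability $|O_i|\le(1+\eta)n/L$.
\end{lemma}

\begin{proof}
A school's only applicant is never rejected by it and so never draws again. Thus $Y$ counts the schools drawn exactly once. The $j$-th new school is such a school with probability
\[
p_j=\prod_{m=j}^{N-1}\frac{n-m}{n-m+1}=\frac{v}{n-j+1}.
\]
Summing gives $\E Y=vL\ge1$. For $j<j'$, both schools are drawn exactly once with probability
\[
\prod_{m=j}^{j'-1}\frac{n-m}{n-m+1}\prod_{m=j'}^{N-1}\frac{n-m}{n-m+2}=\frac{v(v+1)}{(n-j+1)(n-j'+2)}\le2p_jp_{j'}.
\]
So $\E Y^2\le\E Y+2(\E Y)^2\le3(vL)^2$.

For the last claim, fix a small $\gamma>0$ and run DA without $i$. The number of draws is a sum of independent geometric variables, with total mean at least $n(L-1)$ and variance at most $2n^2$. With high probability it exceeds $t=\lceil(1-\gamma)nL\rceil$. By the Chernoff bound, the expected number of schools that appear fewer than $(1-2\gamma)L$ times in the first $t$ draws is at most $ne^{-\gamma^2L/2}=o(n/L)$.

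Few of these draws are discarded. In a balanced market, with high probability every student's DA rank is $O((\log n)^2)$ (Pittel, 1992), and removing students only improves the ranks of the rest. Among the first $t$ draws, the expected number discarded by students who have made at most $(\log n)^3$ applications is at most $t(\log n)^3/n=o(n/L)$. So with high probability all but $o(n/L)$ schools have at least $(1-2\gamma)L$ distinct applicants.

The run reveals only how each school $s$ orders its own $a_s$ applicants. Given the run, the events $s\in O_i$ are therefore independent, with probabilities $1/(a_s+1)$. With high probability, the conditional mean of $|O_i|$ is at most $(1+o(1))n/((1-2\gamma)L)$. Its conditional variance is at most its mean, and $n/L\to\infty$. Chebyshev's inequality gives the claim for small enough $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:impossible}]
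Suppose that $K$ is a constant such that $|O_i|\le Kn/L$ with high probability. The distribution of $|O_i|$ is the same for all $i$, and $\sum_i\E g_i=N\beta_n$. Lemmas~\ref{lem:harm} and~\ref{lem:moments} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:final}
\frac{N}{Kn}\,vL\,(\beta_n-o(1))\le\min\big\{h_n,\ vL\sqrt{3\pi_n}\big\}.
\end{equation}
If $N=n$, then $v=1$, $L=H_n$, and we may take any $K>1$. This proves the second claim.

For the first, suppose that $\beta_n$ is bounded away from zero along a subsequence. A student whose top choice lies in $F_i$ receives it and cannot be improved. Thus $\beta_n\le1-v/n\le N/n$, and $N/n$ is also bounded away from zero. Pass to a further subsequence on which $L$ is bounded or tends to infinity. A suitable $K$ exists in the former case because $|O_i|\le n$, and in the latter by Lemma~\ref{lem:moments}. Then \eqref{eq:final} contradicts $\pi_n\to0$.
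\end{proof}

\subsection{Extensions}

The Appendix contains three further results.
\begin{enumerate}
\item \emph{Quality tiers.} Suppose that there is a seat for everyone, but schools fall into commonly ranked tiers. Every tier except the last is then oversubscribed. A strategy-proof mechanism can harm nobody with high probability while giving almost every student in those tiers one of her best schools in her tier (Theorem~\ref{thm:tiers}). This is the kind of market in which Che and Tercieux (2019) find DA's loss to be first-order.
\item \emph{Many-to-one matching.} With proportional excess demand, Theorem~\ref{thm:possible} holds when each school has a fixed number of seats (Theorem~\ref{thm:quota}).
\item \emph{Dominance at every profile.} If all schools are acceptable and there are $\lambda>1$ students per seat, a simpler strategy-proof mechanism never harms anyone and improves a fraction $(\lambda-1)\log\frac{\lambda}{\lambda-1}$ of the assigned students (Proposition~\ref{prop:always}). This is about 69\% when $\lambda=2$, and it tends to one as $\lambda$ grows.
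\end{enumerate}

\subsection{Scope and Interpretation}

In Theorem~\ref{thm:possible}, incentives and feasibility are exact, and only the welfare comparison is probabilistic. At the rare profiles where a participant is unconfirmed, she loses her seat. The comparison also assumes that students find all schools in the market, or in a tier, acceptable. The mechanism remains strategy-proof with short lists, but we make no welfare claim for them.

The relay mechanism is not exactly Pareto efficient and, like every Pareto improvement over DA, it violates priorities. Its guarantees are asymptotic, and the constants in our proof are too weak to recommend it for a district of realistic size. Finally, our theorems leave open the range $1\le k<(\log n)^6$. We do not know whether a single excess student is enough.

\section{Conclusion}

DA leaves almost every student improvable, and we have asked whether those improvements are compatible with strategy-proofness. With a seat for everyone and uniform preferences, they are not: a mechanism that helps a fixed fraction of students must harm someone with probability bounded away from zero. When seats are scarce, which is when DA's loss is largest, nearly all of the loss can be recovered with exact incentives and a negligible risk of harm. In those markets, the case for accepting DA's inefficiency has to rest on stability or simplicity.

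\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abdulkadiro\u{g}lu, A., P. Pathak and A. Roth (2009). Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match. \emph{American Economic Review} 99, 1954--1978.

Alva, S. and V. Manjunath (2019). Strategy-proof Pareto-improvement. \emph{Journal of Economic Theory} 181.

Ashlagi, I., Y. Kanoria and J. Leshno (2017). Unbalanced random matching markets: The stark effect of competition. \emph{Journal of Political Economy} 125, 69--98.

Ashlagi, I. and A. Nikzad (2020). What matters in school choice tie-breaking? How competition guides design. \emph{Journal of Economic Theory} 190.

Bubley, R. and M. Dyer (1997). Path coupling: A technique for proving rapid mixing in Markov chains. \emph{Proceedings of FOCS}.

Che, Y.-K. and O. Tercieux (2019). Efficiency and stability in large matching markets. \emph{Journal of Political Economy} 127, 2301--2342.

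Dubins, L. and D. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88.

Erdil, A. (2014). Strategy-proof stochastic assignment. \emph{Journal of Economic Theory} 151.

Gale, D. and L. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69.

Goldberg, A. and J. Hartline (2003). Competitiveness via consensus. \emph{Proceedings of SODA}.

Gonczarowski, Y., O. Heffetz and C. Thomas (2022). Strategyproofness-exposing descriptions of matching mechanisms. arXiv:2209.13148.

Immorlica, N. and M. Mahdian (2005). Marriage, honesty, and stability. \emph{Proceedings of SODA}.

Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125.

Kesten, O. and M. Kurino (2019). Strategy-proof improvements upon deferred acceptance: A maximal domain for possibility. \emph{Games and Economic Behavior} 117, 120--143.

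Knuth, D. (1976). \emph{Mariages stables}. Presses de l'Universit\'e de Montr\'eal.

Knuth, D. (1996). An exact analysis of stable allocation. \emph{Journal of Algorithms} 20.

Kojima, F. and P. Pathak (2009). Incentives and stability in large two-sided matching markets. \emph{American Economic Review} 99.

McVitie, D. and L. Wilson (1970). Stable marriage assignment for unequal sets. \emph{BIT} 10.

Ortega, J., G. Zhao and G. Ziegler (2026). Efficiency adjustments break the logarithmic rank barrier. arXiv:2608.09984.

Ortega, J., G. Ziegler, R. P. Arribillaga and G. Zhao (2024). The large and likely inefficiency of stable matching mechanisms. arXiv:2407.19831.

Ortega, J., G. Ziegler, R. P. Arribillaga and G. Zhao (2026). The distribution of envy in matching markets. arXiv:2603.23385.

Pittel, B. (1992). On likely solutions of a stable marriage problem. \emph{Annals of Applied Probability} 2, 358--401.

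Propp, J. and D. Wilson (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures and Algorithms} 9.

Roth, A. (1982a). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7.

Roth, A. (1982b). Incentive compatibility in a market with indivisible goods. \emph{Economics Letters} 9.

Roth, A. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. \emph{Econometrica} 54.

Shapley, L. and H. Scarf (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1.

Tang, Q. and J. Yu (2014). A new perspective on Kesten's school choice with consent idea. \emph{Journal of Economic Theory} 154.

Wilson, L. (1972). An analysis of the stable marriage assignment algorithm. \emph{BIT} 12.

}

\appendix
\section{Appendix}

\subsection{Extension to Quality Tiers}

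Fix $\tau\ge2$. There are $\tau n$ students and $\tau$ tiers of $n$ schools each. Every student prefers earlier tiers to later ones, and ranks the schools within each tier uniformly and independently. Priorities are independent and uniform.

\begin{theorem}\label{thm:tiers}
For any integers $\rho_n\to\infty$, there is a deterministic strategy-proof mechanism for which the following holds with high probability. Nobody is harmed, and all but $o(n)$ of the students whom DA places in the first $\tau-1$ tiers are improved and receive one of their top $\rho_n$ schools in their tier.
\end{theorem}

\begin{proof}
Let $J_1$ be the set of all students. Let $J_{t+1}$ be the set left unassigned by DA in the market consisting of $J_t$ and tier $t$, with reports restricted to that tier. Run the relay mechanism in this market for each $t<\tau$, and run DA for $t=\tau$. The relay mechanism in tier $t$ assigns no member of $J_{t+1}$, so the result is a matching.

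A student in $J_t$ belongs to $J_{t+1}$ exactly when she receives no offer in the school-proposing procedure for tier $t$. Her report is not consulted before her first offer. So whether this happens does not depend on her report, and if it happens, $J_{t+1}$ does not depend on her report either. By induction, she can affect neither the last $t$ for which she is in $J_t$ nor that set $J_t$. Her assignment comes from a strategy-proof mechanism on that market. Hence the whole mechanism is strategy-proof, even for preferences that do not respect the tiers.

When preferences respect the tiers, DA in the whole market coincides with DA run tier by tier. The set $J_t$ is independent of the preferences and priorities in tier $t$, and $|J_t|\ge2n$ for $t<\tau$. Theorem~\ref{thm:possible} applies to each of these tiers.
\end{proof}

\subsection{Extension to Many-to-One Matching}

\begin{theorem}\label{thm:quota}
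Suppose that each of the $n$ schools has $q$ seats and that $N\ge(1+c)qn$, for constants $q$ and $c>0$. Then the conclusions of Theorem~\ref{thm:possible} hold for any integers $\rho_n\to\infty$, with $qn$ assigned students in place of $n$.
\end{theorem}

\begin{proof}
Let $k=N-qn$, and let each school make offers until $q$ of them are held. Lemma~\ref{lem:settled} is unchanged, since all stable matchings still assign the same students (Roth, 1986). The proof of Lemma~\ref{lem:most} only counts held offers, so it applies with $qn$ in place of $n$. Make the same substitution in $\ell$, $\kappa$, $\rho^*$ and $R$.

The one new issue is that option sets in a block may overlap. We declare $i$ ineligible if $A_i^+$ meets $A_j^+$ for another member $j$ of her block. This condition does not depend on the block's reports, and we show that it removes $o(n)$ students in expectation.

Fix a block $B$ and a school $s$. Run the procedure with $B$ absent, and let $s$ start only after all other schools are full. From then on, exactly $q$ new outsiders are drawn. The number $u$ of members of $B$ approached by $s$ is therefore dominated by a sum of $q$ independent geometric variables with mean $2b/k$. It follows that $\E[u(u-1)]\le q(q+1)(2b/k)^2$. At most $u(u-1)$ members are removed on account of $s$. Summing over $n$ schools and $\lceil N/b\rceil$ blocks gives $O(nNb/k^2)=O(\delta n)$.

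The eligible students in each block now have disjoint option sets, and participants permute the seats that DA gave them. The rest of the proof is unchanged, apart from constant factors.
\end{proof}

\subsection{Dominance at Every Profile}

\begin{proposition}\label{prop:always}
Let $N/n\to\lambda\in(1,\infty)$, and suppose that all reports rank every school as acceptable. There is a deterministic strategy-proof mechanism that harms nobody at any profile. In the uniform random problem, the expected number of students it improves is at least
\[
\Big((\lambda-1)\log\frac{\lambda}{\lambda-1}-o(1)\Big)n .
\]
\end{proposition}

\begin{proof}
Use blocks of size at most $b=\lfloor\sqrt n\rfloor$. In each block, the settled students with exactly one option trade these options by Top Trading Cycles (Shapley and Scarf, 1974). Everyone else receives her DA assignment. No member of a block can affect who trades in it or what they own. Top Trading Cycles is strategy-proof (Roth, 1982b) and gives each trader a school at least as good as her own. This proves the first claim.

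In the process of Lemma~\ref{lem:most}, the number of times a given $i\in B$ is drawn is a sum of independent geometric variables with means $1/(N-|B|-j)$, for $0\le j<n$. It converges to a Poisson variable with mean $\theta=\log\frac{\lambda}{\lambda-1}$. If she is drawn once, then $|A_i^+|=1$. Only $O(\sqrt n)$ students are unsettled in expectation. So the expected number of traders is at least $N\theta e^{-\theta}-o(n)=((\lambda-1)\theta-o(1))n$.

Consider a block with $m$ traders, and compute ranks among their $m$ schools. Their rankings are independent and uniform, so the expected sum of their ranks is at most $(m+1)H_m$ (Knuth, 1996). A trader whose menu has $u$ schools has expected rank $(m+1)/(u+1)$. She retains her own school with probability $1/u\le2/(u+1)$. Hence at most $2H_m$ traders in the block are not improved, in expectation. Summing over blocks gives $O(\sqrt n\log n)=o(n)$.
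\end{proof}

\end{document}
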